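\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\dt}{{\triangle t}}
\newcommand{\dW}{\triangle W}
\newcommand{\io}{\mathbf 1_\omega}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\begin{document}
\title{\bf Controllability of fully discrete semilinear stochastic parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a semilinear stochastic parabolic equation in any dimension, discretized by finite differences in space and by the semi-implicit Euler method in time. We prove that uniformly bounded controls reach a target of size $(1+\dt/(h+\dt)^2)^{-cT/\dt}$, with no relation imposed between $h$ and $\dt$. In general this size is optimal up to the value of $c$. It improves the known bounds even for the deterministic heat equation with a bounded potential. The control in the diffusion is a martingale increment. We show that, for Brownian noise and random coefficients, exponentially small targets are lost if this control is frozen on each time step. The main tool is a Carleman estimate for the fully discrete stochastic operator, with a bounded weight in separated variables.
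\end{abstract}

\section{Introduction}

Let $\cO=(0,1)^d$, let $\omega\subset\cO$ be a nonempty open set, and let $\gamma_1,\dots,\gamma_d$ be positive Lipschitz functions on $\overline\cO$. A standard model of controlled diffusion in a random environment is
\begin{equation}\label{spde}
dy-\sum_{i=1}^d\partial_i(\gamma_i\partial_iy)\,dt=\big(F(y,\nabla y)+\io u\big)\,dt+\big(G(y,\nabla y)+v\big)\,dW,\qquad y_{|\partial\cO}=0.
\end{equation}
Here $W$ is a Brownian motion, $F$ and $G$ are random Lipschitz nonlinearities, and $u,v$ are the controls. On smooth domains, null controllability of such equations was proved in \cite{TZ} in the linear case and in \cite{HLP} in a semilinear case.

After discretization, null controllability may fail (see \cite{Zua,Zhe}). One then asks for \emph{$\phi$-controllability}: controls that are bounded uniformly in the mesh should reach a target whose size $\phi$ tends to zero with the mesh \cite{Boy}. For stochastic equations discretized in space only, this is known \cite{Zha,LPP}. Lecaros, P\'erez and Prado \cite{LPP} state the fully discrete stochastic case as an open problem, and they single out a Carleman estimate for the fully discrete backward stochastic system as the first missing step. In this paper we prove such an estimate, deduce $\phi$-controllability, and determine the order of the best $\phi$.

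\subsection{Problem formulation and main results}

Let $T\in(0,1]$, $\dt=T/M$, $t_n=n\dt$ and $1/h\in\mathbb N$. Let $H_h$ be the space of real functions on $h\Z^d\cap\overline\cO$ that vanish on $\partial\cO$, with $\nm y^2=h^d\sum_x y(x)^2$. At interior nodes we set
\[
Ay(x)=\frac1{h^2}\sum_{i=1}^d\sum_\pm\gamma_i\big(x\pm\tfrac h2e_i\big)\big(y(x)-y(x\pm he_i)\big),\qquad
\nabla_hy(x)=\Big(\frac{y(x\pm he_i)-y(x)}h\Big)_{i,\pm}.
\]
We also write
\[
Jy=(y,\nabla_hy),\qquad B=I+\dt A,\qquad \nm y_B^2=(By,y).
\]
The norm $\nm\cdot_B$ lies between the discrete $L^2$ and $H^1$ norms. It is uniformly equivalent to $\nm\cdot$ when $\dt\le h^2$.

Let $(\F_n)$ be a filtration and let $\E_n=\E[\,\cdot\,|\F_n]$. The noise consists of real $\F_{n+1}$-measurable variables $\dW^{n+1}$ such that $\E_n\dW^{n+1}=0$ and $\E_n|\dW^{n+1}|^2\le\dt$. At each node $x$, the functions $F^n(x,\cdot),G^n(x,\cdot):\R^{1+2d}\to\R$ are $\F_n$-measurable, $L$-Lipschitz, and vanish at the origin. We study the scheme
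\begin{equation}\label{scheme}
\begin{cases}
y^{n+1}-y^n+\dt Ay^{n+1}=\dt\big(F^n(Jy^n)+\io u^n\big)+G^n(Jy^n)\dW^{n+1}+V^{n+1},&0\le n<M,\\
y^0=y_0.
\end{cases}
\end{equation}
A \emph{control} is a pair $(u,V)$ with $u^n\in L^2(\F_n;H_h)$, $V^{n+1}\in L^2(\F_{n+1};H_h)$ and $\E_nV^{n+1}=0$. This covers the following three cases.
\begin{itemize}
\item[(a)] \emph{Brownian increments}, with the Brownian filtration. By martingale representation, $V^{n+1}=\int_{t_n}^{t_{n+1}}v\,dW$ for an adapted $v$, and $\sum\E\nm{V^{n+1}}^2=\E\int_0^T\nm v^2$.
\item[(b)] \emph{Independent increments $\pm\sqrt\dt$}, with the filtration they generate. Then $V^{n+1}=v^n\dW^{n+1}$ with $v^n\in L^2(\F_n;H_h)$, and $\sum\E\nm{V^{n+1}}^2=\dt\sum\E\nm{v^n}^2$.
\item[(c)] \emph{No noise}, with the trivial filtration. Then $V=0$, and \eqref{scheme} is a deterministic scheme with the single control $u$.
\end{itemize}

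The size of the target is governed by the rate
\begin{equation}\label{rate}
\Lambda=\Lambda(h,\dt)=\frac1\dt\log\Big(1+\frac{\dt}{(h+\dt)^2}\Big).
\end{equation}
It is comparable to $h^{-2}$ if $\dt\le h^2$, and to $\dt^{-1}\log(1/\dt)$ if $\dt\ge h$. In all cases $\Lambda\ge c\min\{h^{-2},\dt^{-1}\}$.

\begin{theo}\label{thm:main}
There are $c,C>0$, depending only on $d$, $\omega$, $(\gamma_i)$ and $L$, with the following property. If $h\le cT$ and $\dt\le cT^4$, then for every $y_0\in L^2(\F_0;H_h)$ there is a control such that
\[
\sum_{n=0}^{M-1}\E\big(\dt\nm{u^n}^2+\nm{V^{n+1}}^2\big)\le e^{C/T}\,\E\nm{y_0}_B^2
\qquad\text{and}\qquad
\E\nm{y^M}_B^2\le e^{-cT\Lambda}\,\E\nm{y_0}_B^2 .
\]
\end{theo}

The same Carleman estimate shows that the usual semi-implicit Euler--Maruyama scheme is observable from $\omega$ alone, up to the same remainder. This is the discrete form of the inequality used in \cite{TZ} to control backward equations with one control.

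\begin{theo}\label{thm:obs}
Under the same conditions, let $a^n,b^n$ be $\F_n$-measurable grid functions bounded by $L$. If $z^0\in L^2(\F_0;H_h)$ and $Bz^{n+1}=(1+\dt\,a^n+b^n\dW^{n+1})z^n$, then
\[
\E\nm{z^M}^2\le e^{C/T}\,\dt\sum_{n=0}^{M-1}\E\nm{\io z^n}^2+e^{-cT\Lambda}\,\E\nm{z^0}^2 .
\]
\end{theo}

In general the rate $\Lambda$ cannot be improved, even with controls of unlimited size.

\begin{theo}\label{thm:sharp}
Let $d\ge2$, $\gamma_i=1$, $F^n=G^n=0$ and $\overline\omega\cap\{x_1=x_2\}=\emptyset$. There is $C>0$ such that, for all small $h$ and $\dt$, some $y_0\in H_h\setminus\{0\}$ satisfies $\E\nm{y^M}^2\ge e^{-CT\Lambda}\nm{y_0}_B^2$ for every control.
\end{theo}

In case (a), it is natural to ask whether $v$ can be taken constant on each time step, as in case (b). It cannot.

\begin{theo}\label{thm:frozen}
Consider case {\rm(a)} with $d=1$, $\gamma_1=1$, $G^n=0$, $\overline\omega\ne[0,1]$ and $y_0(x)=\sin\pi x$. Fix $T$ and $\alpha\ge1$. There is $C>0$ such that, for $h$ small and $h^\alpha\le\dt\le h^{1/\alpha}$, one can find $\F_n$-measurable potentials $|a^n|\le1$ with the following property. If $F^n(Jy)=a^ny$, then every control with
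\[
V^{n+1}=v^n\dW^{n+1},\quad v^n\in L^2(\F_n;H_h),\qquad \dt\sum_n\E\nm{u^n}^2\le 1/h,
\]
gives $\E\nm{y^M}^2\ge\exp(-C\log^2(1/h))$.
\end{theo}

Our starting point is the method of Hern\'andez-Santamar\'ia \cite{HS} and of Boyer and Hern\'andez-Santamar\'ia \cite{BHS}. One proves a Carleman estimate directly for the time-discrete operator, with a weight that stays bounded and whose parameters are tied to $\dt$. This gives a relaxed observability inequality, which the penalized Hilbert Uniqueness Method turns into a control. The targets obtained there are $\exp(-C\dt^{-1/4})$ for the heat equation and $\exp(-C\dt^{-1/10})$ for a Kuramoto--Sivashinsky system.

For deterministic equations with bounded space-time potentials, the target $e^{-C/h}$ was obtained in \cite{BLR} for space discretizations, and fully discrete schemes in one dimension were treated in \cite{GH}. The best bound we know with independent $h$ and $\dt$ is $\exp(-c\min\{h^{-4/5},\dt^{-2/5}\})$, due to L\"u and Wang \cite{LW}, whose result also covers finite elements. For finite differences, case (c) of Theorem \ref{thm:main} improves it to the optimal order. The spectral method of \cite{BHL} is restricted to linear autonomous systems.

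We depart from \cite{HS,BHS} in three ways.
\begin{itemize}
\item Our weight is a function of $t$ times a function of $x$. The conjugated time difference then commutes with the conjugated elliptic operator. The mixed remainders, which limit the Carleman parameter to a small power of $1/\dt$ in those papers, do not appear.
\item We remove the noise by subtracting the solution of a strongly damped scheme, so no discrete It\^o formula is needed. A damped auxiliary problem is used in \cite{LW} for another purpose, namely to compare discrete and continuous operators.
\item Such a weight yields a reduction $e^{-s}$ of the state at cost $e^{Cs}$. We recover a bounded cost by chaining time windows, in the spirit of \cite{LR,Mil}.
\end{itemize}

\subsection{Outline}

Section \ref{sec:not} fixes notation. Section \ref{sec:obs} contains the Carleman estimates and a relaxed observability inequality on one time window. Theorems \ref{thm:main} and \ref{thm:obs} are proved in Section \ref{sec:contr}, and Theorems \ref{thm:sharp} and \ref{thm:frozen} in Section \ref{sec:low}. Section \ref{sec:conc} lists the remaining questions. Two computations are postponed to the appendices.

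\section{Notation for the fully discrete scheme}\label{sec:not}

We put $|y|_1^2=(Ay,y)$. Summation by parts and the discrete Poincar\'e inequality give
\begin{equation}\label{poinc}
\nm{Jy}\le C|y|_1 .
\end{equation}
The adjoint $J^*$ maps $\R^{1+2d}$-valued functions on the interior nodes to $H_h$, and $J^*(f,0)=f$. Thus a source $J^*g$ is the sum of a function and a discrete divergence. For sequences indexed by $\Z$ we write
\[
\tn z^2=\dt\sum_{n\in\Z}\E\nm{z^n}^2 .
\]

Let $\mathbb T=(\R/2\Z)^d$ and $\mathbb T_h=(h\Z/2\Z)^d$. We extend the $\gamma_i$ to $\mathbb T$ so that they are even in each variable, and the elements of $H_h$ to $\mathbb T_h$ so that they are odd in each variable. The extended $\gamma_i$ are Lipschitz, and the extension commutes with $A$.

The Carleman parameter is $s\ge1$. We set
\[
X=\dt\,s^2,\qquad \ell(s)=\log(1+X),
\]
and we shall use the elementary inequalities
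\begin{equation}\label{logs}
\frac X{1+X}\le\ell(s)\le\frac X{\sqrt{1+X}},\qquad \ell(s)\le s .
\end{equation}
Up to the end of Section \ref{sec:contr}, constants depend only on $d,\omega,(\gamma_i)$ and $L$. The constant $s_0\geq1$ will be increased, and the constant $T_0\le1$ decreased, finitely many times.

\section{A relaxed observability inequality on a time window}\label{sec:obs}

Consider $K$ consecutive time steps, numbered from $0$. Given $z^K\in L^2(\F_K;H_h)$ and adapted square integrable $g^1,\dots,g^{K-1}$, the adjoint system is
\begin{equation}\label{adj}
Bz^n=\E_nz^{n+1}+\dt\,J^*g^n,\qquad 1\le n<K .
\end{equation}
For $0\le n<K$ we write $p^n=\E_nz^{n+1}$ and $\nu^{n+1}=z^{n+1}-p^n$. We call the pair $(s,K)$ \emph{admissible} if
\begin{equation}\label{adm}
s_0\le s\le\frac{\epsilon_0}h,\qquad K\ge\frac{Rs}{\ell(s)},\qquad K\dt\le T_0 .
\end{equation}

\begin{prop}\label{prop:obs}
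There are positive constants $s_0,\epsilon_0,R,D_1,C$ such that, for every admissible $(s,K)$, there are deterministic grid functions $\varpi_0,\dots,\varpi_K$ with $0<\varpi_n\le e^{D_1s}$ and $\varpi_0\ge1$ for which the following holds. Every solution of \eqref{adj} satisfies
\begin{equation}\label{obs}
\E\nm{p^0}^2\le C\cQ,\qquad \dt\sum_{n=0}^{K-1}\E\nm{\varpi_np^n}^2\le C\big(s^{-1/2}+K\dt\big)\cQ,
\end{equation}
where
\[
\cQ=\dt\sum_{n=1}^{K-1}\E\nm{\varpi_ng^n}^2+e^{-2s}\,\E\nm{z^K}_B^2+e^{D_1s}\sum_{n=0}^{K-1}\E\big(\dt\nm{\io p^n}^2+\nm{\nu^{n+1}}^2\big).
\]
\end{prop}

The second inequality in \eqref{obs} has the same weight on both sides and a small constant. This is what allows us to treat the nonlinearity.

\subsection{Preliminaries on Carleman estimates}

The following stationary inequality is proved in Appendix \ref{app:comm}.

\begin{lem}\label{lem:comm}
There are a smooth function $\varphi\ge1$ on $\mathbb T$ and constants $c_0,C,s_0>0$ and $\epsilon_0\in(0,1]$ with the following property. Let $s_0\le s\le\epsilon_0/h$ and $P=e^{s\varphi}Ae^{-s\varphi}$. There is a symmetric nonnegative operator $\cM$ on functions on $\mathbb T_h$ such that, for every $q:\mathbb T_h\to\R$,
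\[
\nm{Pq}^2-\nm{P^*q}^2+(Pq,\cM q)\ge c_0\big(s^3\nm q^2+s\nm{\cM q}^2\big)-Cs^3\nm{\io q}^2 .
\]
\end{lem}

On $\overline\cO$ we define
\[
\rho(x)=\Big(\sum_{\varepsilon\in\{\pm1\}^d}e^{2s\varphi(\varepsilon_1x_1,\dots,\varepsilon_dx_d)}\Big)^{1/2}.
\]
For $z\in H_h$, the number $\nm{\rho z}$ is the norm on $\mathbb T_h$ of $e^{s\varphi}$ times the extension of $z$. We have $1\le\rho\le e^{D_0s}$ for some constant $D_0$, and $|\nabla\log\rho|\le Cs$. Since $sh\le1$, it follows that for $q\in H_h$,
\begin{equation}\label{accr}
\big(A(\rho^{-1}q),\rho q\big)\ge|q|_1^2-C_1s^2\nm q^2,\qquad \nm{\rho^{-1}J(\rho q)}\le C\big(|q|_1+s\nm q\big).
\end{equation}
For the first inequality, note that the symmetric part of $\rho A\rho^{-1}$ is obtained from $A$ by multiplying the entry of neighbours $x,x'$ by $\cosh\log(\rho(x)/\rho(x'))=1+O(s^2h^2)$. The second is the discrete product rule.

Let $\delta=\min\{1/8,c_0/5\}$. Our weights are $w_n=\theta_n\rho$, where $(\theta_n)_{n\in\Z}$ is any positive sequence such that
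\begin{equation}\label{theta}
\Big|\log\frac{\theta_n}{\theta_{n+1}}\Big|\le\delta\,\ell(s),\qquad
\Big|\log\frac{\theta_{n+1}\theta_{n-1}}{\theta_n^2}\Big|\le\frac{\delta\,\ell(s)^2}s .
\end{equation}
These conditions are invariant under $n\mapsto-n$. By \eqref{logs} and $\dt\le1$, the ratios $r_n=\theta_n/\theta_{n+1}$ satisfy
\begin{equation}\label{ratio}
\begin{gathered}
r_n^{\pm1}\le(1+X)^\delta\le1+\delta X,\qquad r_n^{\pm2}\le2s^{1/2},\\
|r_n^2-r_{n-1}^2|\le2\delta(1+X)\ell(s)^2/s\le2\delta\,\dt^2s^3 .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:det}
Let $s_0\le s\le\epsilon_0/h$ and assume \eqref{theta}. Let $(z^n)_{n\in\Z}$ be a deterministic sequence in $H_h$ with $\tn{wz}<\infty$, and let $Bz^n-z^{n+1}=\dt f^n$. Then
\[
s^3\tn{wz}^2\le C\tn{wf}^2+Cs^3\tn{\io wz}^2 .
\]
\end{lem}

\begin{proof}
Extend $z$ and $f$ to $\mathbb T_h$ and put $q^n=\theta_ne^{s\varphi}z^n$. Then
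\[
\theta e^{s\varphi}f=(N+P)q,\qquad\text{where } N=\frac{I-S}\dt,\quad (Sq)^n=r_nq^{n+1}.
\]
Let $\langle\cdot,\cdot\rangle$ be the inner product of $\tn\cdot$. The bounded operator $N$ acts on the time index only, so it commutes with $P$, $P^*$ and $\cM^{1/2}$. In particular $\langle Nq,Pq\rangle=\langle N^*q,P^*q\rangle$, and therefore
\[
\tn{wf}^2\ge\tn{(N+P)q}^2-\tn{(N+P)^*q}^2=\big(\tn{Nq}^2-\tn{N^*q}^2\big)+\big(\tn{Pq}^2-\tn{P^*q}^2\big).
\]
By \eqref{ratio},
\[
\tn{Nq}^2-\tn{N^*q}^2=\frac1\dt\sum_n(r_{n-1}^2-r_n^2)\nm{q^n}^2\ge-2\delta s^3\tn q^2 .
\]
Since $S$ has norm at most $1+\delta X$, we also have
\[
\langle Nq,\cM q\rangle=\langle N\cM^{1/2}q,\cM^{1/2}q\rangle\ge-\delta s^2\langle\cM q,q\rangle\ge-\frac\delta2\big(s^3\tn q^2+s\tn{\cM q}^2\big).
\]
Together with Lemma \ref{lem:comm}, these inequalities give
\[
\tn{wf}^2+\langle(N+P)q,\cM q\rangle\ge\frac{c_0}2\big(s^3\tn q^2+s\tn{\cM q}^2\big)-Cs^3\tn{\io q}^2 .
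\]
The second term on the left is at most $\tn{wf}^2+\tn{\cM q}^2$, and $\tn{\cM q}^2$ is absorbed if $s_0\ge2/c_0$. To conclude, note that $\tn q=\tn{wz}$ and $\tn{\io q}\le\tn{\io wz}$.
\end{proof}

\subsection{A Carleman estimate for the stochastic scheme}

\begin{prop}\label{prop:car}
Let $s_0\le s\le\epsilon_0/h$ and assume \eqref{theta}. Let $z,g,\nu$ be finitely supported sequences of square integrable random grid functions such that
\[
Bz^n-z^{n+1}=\dt\,J^*g^n-\nu^{n+1},\qquad n\in\Z .
\]
Assume that $\E[\nu^k(x)\nu^l(x')]=0$ for all $k\ne l$ and all $x,x'$. Then
\begin{equation}\label{car}
s\tn{wz}^2\le C\Big(\tn{wg}^2+\sum_n\E\nm{w_n\nu^n}^2+s\tn{\io wz}^2\Big).
\end{equation}
\end{prop}

No adaptedness is assumed, so the estimate also applies to forward schemes after reversing time.

\begin{proof}
Let $\kappa=C_1+2$ and $\mathcal R=(B+\kappa X)^{-1}$. For each outcome, define $\zeta_1$ and $\zeta_2$ to be zero for large $n$ and to satisfy
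\[
(B+\kappa X)\zeta_1^n=\zeta_1^{n+1}+\dt\,J^*g^n,\qquad (B+\kappa X)\zeta_2^n=\zeta_2^{n+1}-\nu^{n+1}.
\]
By \eqref{accr}, $\nm{\rho\mathcal Rq}\le(1+X)^{-1}\nm{\rho q}$. With \eqref{ratio}, this yields
\begin{equation}\label{damp}
\nm{w_n\mathcal R^jq}^2\le(1+X)^{-j}\nm{w_{n+j}q}^2,\qquad j\ge1 .
\end{equation}
In particular, $w\zeta_1$ and $w\zeta_2$ are square summable.

\smallskip
\textit{Step 1. The source term.} Put $q^n=w_n\zeta_1^n$ and multiply the first equation by $w_n^2\zeta_1^n$. By \eqref{accr} and Young's inequality,
\[
(1+X)\nm{q^n}^2\le r_n\nm{q^{n+1}}\nm{q^n}+C\dt\nm{w_ng^n}^2 .
\]
Since $r_n\le1+X/2$, summing in $n$ gives $s^2\tn{w\zeta_1}^2\le C\tn{wg}^2$.

\smallskip
\textit{Step 2. The noise.} We have $\zeta_2^n=-\sum_{j\ge1}\mathcal R^j\nu^{n+j}$. The operators $w_n\mathcal R^j$ are deterministic and the $\nu^k$ are uncorrelated. Hence, by \eqref{damp},
\[
\tn{w\zeta_2}^2=\dt\sum_n\sum_{j\ge1}\E\nm{w_n\mathcal R^j\nu^{n+j}}^2\le\frac\dt X\sum_k\E\nm{w_k\nu^k}^2=s^{-2}\sum_k\E\nm{w_k\nu^k}^2 .
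\]

\smallskip
\textit{Step 3. Conclusion.} Let $\zeta=\zeta_1+\zeta_2$ and $Z=z-\zeta$. Then $BZ^n-Z^{n+1}=\dt\,\kappa s^2\zeta^n$. We apply Lemma \ref{lem:det} to $Z$ for each outcome and take expectations. This gives
\[
s^3\tn{wz}^2\le Cs^4\tn{w\zeta}^2+Cs^3\tn{\io wz}^2,
\]
and \eqref{car} follows from Steps 1 and 2.
\end{proof}

\subsection{Proof of Proposition \ref{prop:obs}}\label{sec:proofobs}

\textit{Step 1. Choice of the weights.} Fix a smooth function $\beta\le1$ on $\R$ that equals $1$ on $[\frac12,\frac58]$ and $-D_0-2$ outside $(\frac14,\frac34)$. Put $\theta_n=e^{s\beta(n/K)}$. The two quantities in \eqref{theta} are at most $s\nm{\beta'}_\infty/K$ and $s\nm{\beta''}_\infty/K^2$. So \eqref{theta} follows from \eqref{adm} once $R\ge40$ is fixed large enough. By \eqref{logs}, we also have $K\ge40$ and $K\dt\ge1/s$.

Fix $\chi\in C_c^\infty((\frac18,\frac78);[0,1])$ equal to $1$ on $[\frac15,\frac45]$, and put $\chi_n=\chi(n/K)$. Then $w_n\le e^{(D_0+1)s}$, and
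\begin{equation}\label{cut}
\begin{gathered}
w_n\ge e^s\quad\text{for } K/2\le n\le 5K/8,\qquad |\chi_n-\chi_{n+1}|\le Cs\,\dt,\\
w_n,\,w_{n+1}\le e^{-2s}\quad\text{unless }\chi_n=\chi_{n+1}=1 .
\end{gathered}
\end{equation}
Let $\vartheta_n=1$ for $n\le K/2$ and $\vartheta_n=e^{-s}$ for $n>K/2$. We define
\[
\varpi_n^2=w_n^2+\vartheta_n^2,\qquad D_1=2D_0+3,\qquad
I_1=\dt\sum_{n=1}^K\E\nm{w_nz^n}^2,\qquad I_2=\dt\sum_{n=1}^K\vartheta_n^2\,\E\nm{z^n}^2 .
\]

\smallskip
\textit{Step 2. Use of the Carleman estimate.} For every $n\in\Z$,
\[
B(\chi_nz^n)-\chi_{n+1}z^{n+1}=\dt\,J^*(\chi_ng^n)+(\chi_n-\chi_{n+1})p^n-\chi_{n+1}\nu^{n+1}.
\]
Martingale differences are uncorrelated, so Proposition \ref{prop:car} applies. At every node, $\E|z^{n+1}|^2=\E|p^n|^2+\E|\nu^{n+1}|^2$. Hence the observation term and the noise term in \eqref{car} are at most $C\cQ$. We use \eqref{cut} for the term containing $\chi_n-\chi_{n+1}$ and for the indices where $\chi_n\ne1$. This yields
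\begin{equation}\label{I1}
I_1\le Cs^{-1}\cQ+Cse^{-2s}I_2 .
\end{equation}

\smallskip
\textit{Step 3. An energy estimate.} Multiplying \eqref{adj} by $z^n$ and using \eqref{poinc}, we get $\nm{z^n}^2\le\nm{p^n}^2+C\dt\nm{g^n}^2$. Therefore
\[
\E\nm{z^n}^2\le\E\nm{z^k}^2+C\dt\sum_{j=n}^{k-1}\E\nm{g^j}^2,\qquad 1\le n\le k\le K .
\]
For $n>K/2$ we take $k=K$ and find $\vartheta_n^2\E\nm{z^n}^2\le C\cQ$. For $n\le K/2$ we average over the integers $k\in[K/2,5K/8]$, of which there are at least $K/10$. Since $\varpi_j\ge1$ for $j\le5K/8$, we obtain
\begin{equation}\label{early}
\E\nm{z^n}^2\le C\cQ+\frac{10e^{-2s}}{K\dt}I_1,\qquad 1\le n\le K/2 .
\end{equation}
Thus $I_2\le CK\dt\,\cQ+10e^{-2s}I_1$.

\smallskip
\textit{Step 4. Conclusion.} Recall that $1/s\le K\dt\le1$. For $s_0$ large, the last bound and \eqref{I1} give
\[
I_1\le Cs^{-1}\cQ,\qquad I_2\le CK\dt\,\cQ .
\]
Now \eqref{early} with $n=1$ proves the first inequality in \eqref{obs}.

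For the second, note that $\vartheta_n=\vartheta_{n+1}$ except for one index, at which $\vartheta_n\le w_{n+1}$. By \eqref{ratio}, it follows that $\varpi_n^2\le3s^{1/2}w_{n+1}^2+\vartheta_{n+1}^2$. Jensen's inequality then bounds the sum in \eqref{obs} by $3s^{1/2}I_1+I_2$. \qed

\section{$\phi(h,\dt)$-controllability}\label{sec:contr}

\subsection{Controllability on one window}

\begin{prop}\label{prop:win}
There is $D\ge1$ such that, for every admissible $(s,K)$ and every $y^0\in L^2(\F_0;H_h)$, there is a control for $K$ steps of \eqref{scheme} with
\[
\E\nm{y^K}_B^2\le e^{-s}\,\E\nm{y^0}_B^2,\qquad
\sum_{n=0}^{K-1}\E\big(\dt\nm{u^n}^2+\nm{V^{n+1}}^2\big)\le e^{Ds}\,\E\nm{y^0}_B^2 .
\]
\end{prop}

\begin{proof}
\textit{Step 1. A linear problem.} For an adapted source $f$, set $\nm f_*^2=\dt\sum_{n=0}^{K-1}\E\nm{\varpi_n^{-1}f^n}^2$. Consider
\begin{equation}\label{lin}
By^{n+1}-y^n=\dt(f^n+\io u^n)+\eta^{n+1},\qquad 0\le n<K,
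\end{equation}
where $(u,\eta)$ is a control. Let $z$ solve \eqref{adj}. Multiplying \eqref{lin} by $z^{n+1}$ and summing, we get
\begin{equation}\label{dual}
\E(By^K,z^K)+\dt\sum_{n=1}^{K-1}\E(Jy^n,g^n)=\mathcal L(g,z^K)+\sum_{n=0}^{K-1}\E\big[\dt(u^n,\io p^n)+(\eta^{n+1},\nu^{n+1})\big],
\end{equation}
where $\mathcal L(g,z^K)=\E(y^0,p^0)+\dt\sum_{n=0}^{K-1}\E(f^n,p^n)$.

For fixed parameters, $\cQ^{1/2}$ is a Hilbert norm on the space of adapted data $(g,z^K)$, equivalent to the $L^2$ norm. Let $(\hat g,\hat z^K)$ be the Riesz representative of $\mathcal L$ for this norm, and let $\hat p,\hat\nu$ be the associated sequences. We choose
\[
u^n=-e^{D_1s}\io\hat p^n,\qquad \eta^{n+1}=-e^{D_1s}\hat\nu^{n+1}.
\]
Since the data in \eqref{dual} are arbitrary, we find $Jy^n=\varpi_n^2\hat g^n$ for $1\le n<K$ and $y^K=e^{-2s}\hat z^K$. The left-hand side of the next inequality is therefore $\cQ(\hat g,\hat z^K)$, which is the squared norm of $\mathcal L$. By \eqref{obs},
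\begin{multline}\label{linest}
\dt\sum_{n=1}^{K-1}\E\nm{\varpi_n^{-1}Jy^n}^2+e^{2s}\E\nm{y^K}_B^2+e^{-D_1s}\sum_{n=0}^{K-1}\E\big(\dt\nm{u^n}^2+\nm{\eta^{n+1}}^2\big)\\
\le C_2\,\E\nm{y^0}^2+C_2\big(s^{-1/2}+K\dt\big)\nm f_*^2 .
\end{multline}
Moreover, $(y,u,\eta)$ depends linearly on $(y^0,f)$.

\smallskip
\textit{Step 2. A fixed point.} As in \cite{HLP}, we use a contraction in a weighted space. Fix $y^0$ and let $\mathcal N(f)=(F^n(Jy^n))_{0\le n<K}$, with $y$ given by Step 1. The component $n=0$ does not depend on $f$. Since $F^n$ acts node by node, \eqref{linest} gives
\[
\nm{\mathcal N(f)-\mathcal N(f')}_*^2\le C_2L^2\big(s_0^{-1/2}+T_0\big)\nm{f-f'}_*^2\le\tfrac14\nm{f-f'}_*^2,
\]
for $s_0$ large and $T_0$ small. Hence $\mathcal N$ has a fixed point $f$. Since $\dt\nm{\varpi_0^{-1}Jy^0}^2\le C\nm{y^0}_B^2$, it satisfies
\[
\nm f_*^2\le4\nm{\mathcal N(0)}_*^2\le C\,\E\nm{y^0}_B^2 .
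\]
So the right-hand side of \eqref{linest} is at most $C\E\nm{y^0}_B^2$.

The corresponding $y$ solves \eqref{scheme} with $V^{n+1}=\eta^{n+1}-G^n(Jy^n)\dW^{n+1}$. We have $\E_nV^{n+1}=0$ and
\[
\E\nm{V^{n+1}}^2\le2\E\nm{\eta^{n+1}}^2+2L^2\dt\,\E\nm{Jy^n}^2 .
\]
Both assertions now follow from \eqref{linest} and $\varpi_n\le e^{D_1s}$, for $s_0$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:iter}

\textit{Step 1. Choice of the windows.} With a large constant $C_*\ge s_0$, put
\[
\bar s=\min\{\epsilon_0/h,\ \dt^{-3/4}\},\qquad s_1=C_*/T,\qquad s_{j+1}=\min\Big\{\bar s,\Big(1+\frac1{2D}\Big)s_j\Big\}.
\]
Once $C_*$ is fixed, we have $s_1\le\bar s$ if the constant $c$ in the statement is small.

Let $K(s)=\lceil Rs/\ell(s)\rceil\le2Rs/\ell(s)$. By \eqref{logs}, $K(s)\dt\le2R(1/s+s\dt)$. Summing two geometric series, we find
\[
K(\bar s)\dt+\sum_{j:\,s_j<\bar s}K(s_j)\dt\le C\Big(\frac1{s_1}+\bar s\dt\Big)\le C\Big(\frac T{C_*}+\dt^{1/4}\Big)\le\frac{T_0T}4,
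\]
provided $C_*$ is large and $c$ is small.

We fill the $M$ steps with consecutive windows of lengths $K_j=K(s_j)$, $j=1,\dots,j_*$, for as long as they fit. Fewer than $K(\bar s)$ steps are left over, and we add them to the last window. All the pairs $(s_j,K_j)$ are admissible.

At least $\lfloor3M/(4K(\bar s))\rfloor\ge M/(2K(\bar s))$ windows have $s_j=\bar s$. Therefore
\begin{equation}\label{gain}
\sum_{j\le j_*}s_j\ge\frac{M\ell(\bar s)}{4R}\ge cT\Lambda .
\end{equation}
For the last inequality there are two cases. If $\bar s=\epsilon_0/h$, then $\ell(\bar s)\ge\epsilon_0^2\log(1+\dt/h^2)$. Otherwise $\ell(\bar s)\ge\frac12\log(1+1/\dt)$.

Finally, $D(s_{j+1}-s_j)\le s_j/2$ implies $Ds_j\le Ds_1+\frac12\sum_{i<j}s_i$. Hence
\begin{equation}\label{cost}
\sum_{j\le j_*}\exp\Big(Ds_j-\sum_{i<j}s_i\Big)\le e^{Ds_1}\sum_{j\ge1}e^{-(j-1)/2}\le e^{C/T}.
\end{equation}

\smallskip
\textit{Step 2. Concatenation.} We apply Proposition \ref{prop:win} on each window in turn, with the filtration shifted accordingly. At the start of window $j$, the state satisfies $\E\nm y_B^2\le\exp(-\sum_{i<j}s_i)\E\nm{y_0}_B^2$. The bound on the cost follows from \eqref{cost}, and the bound on $y^M$ from \eqref{gain}. \qed

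\subsection{Proof of Theorem \ref{thm:obs}}

Take an admissible pair $(s,K)$ and the sequences $w,\chi$ of Section \ref{sec:proofobs}. On a window of $K$ steps,
\[
B(\chi_{n+1}z^{n+1})-\chi_nz^n=\big(\dt\,\chi_{n+1}a^n+\chi_{n+1}-\chi_n\big)z^n+\chi_{n+1}b^nz^n\dW^{n+1}.
\]
Let $I=\dt\sum_{n=0}^K\E\nm{w_nz^n}^2$ and $\mathcal B=\dt\sum_{n=0}^{K-1}\E\nm{\io z^n}^2$. We apply Proposition \ref{prop:car} with time reversed. By \eqref{ratio} and \eqref{cut},
\[
sI\le Cs^{1/2}I+Cs^2e^{-4s}\dt\sum_{n=0}^K\E\nm{z^n}^2+Ce^{D_1s}\mathcal B .
\]
The first term on the right is absorbed for $s_0$ large.

Since $\nm{B^{-1}}\le1$, we have $\E\nm{z^{n+1}}^2\le(1+C\dt)\E\nm{z^n}^2$. It follows that
\[
\dt\sum_{n=0}^K\E\nm{z^n}^2\le CK\dt\,\E\nm{z^0}^2,\qquad I\ge cK\dt\,\E\nm{z^K}^2 .
\]
Using $K\dt\ge1/s$ and enlarging $D$ and $s_0$ if necessary, we obtain
\[
\E\nm{z^K}^2\le e^{Ds}\mathcal B+e^{-s}\,\E\nm{z^0}^2 .
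\]
Now place the windows of Section \ref{sec:iter} in reverse order, so that the first one ends at $n=M$. Iterating the last inequality and using \eqref{gain} and \eqref{cost} proves the theorem. \qed

\section{Lower bounds for the target}\label{sec:low}

\subsection{Proof of Theorem \ref{thm:sharp}: optimality of the rate}

The mean $\bar y=\E y$ satisfies $B\bar y^{n+1}=\bar y^n+\dt\,\io\E u^n$. Suppose that $\zeta\in H_h\setminus\{0\}$ satisfies
\begin{equation}\label{hidden}
B^n\zeta=0\text{ on }\omega\quad(0\le n\le M),\qquad \nm{B^M\zeta}\le e^{CT\Lambda}\nm\zeta .
\end{equation}
Then $(\bar y^n,B^n\zeta)$ does not depend on $n$. With $y_0=\zeta$, this gives $\nm{\bar y^M}\ge e^{-CT\Lambda}\nm\zeta$. Since $\nm\zeta_B\le\nm{B^M\zeta}$ and $\E\nm{y^M}^2\ge\nm{\bar y^M}^2$, the theorem follows.

It remains to find $\zeta$. Fix a ball in $\cO$ and a number $c_1\in(0,1)$ smaller than the distance from this ball to $\omega\cup\partial\cO$.

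\smallskip
\textit{Case $h\ge c_1\dt$.} We use Kavian's example (see \cite{Zua}). At interior nodes, let
\[
\zeta(x)=(-1)^{x_1/h}\,\mathbf 1_{\{x_1=x_2\}}\prod_{i\ge3}\sin\pi x_i .
\]
This is an eigenvector of $A$ with eigenvalue at most $4d/h^2$, and it vanishes on $\omega$. Since $h+\dt\le Ch$, we have $(1+4d\dt/h^2)^M\le e^{CT\Lambda}$. So \eqref{hidden} holds.

\smallskip
\textit{Case $h<c_1\dt$.} Let $\zeta$ be the restriction to the grid of a fixed nonzero function of Gevrey class $2$ supported in the ball. Each application of $A$ enlarges the support by at most $h$, and $Mh<c_1$. This gives the first condition in \eqref{hidden}.

Difference quotients are bounded by the corresponding derivatives, so $\nm{A^k\zeta}\le C(CM)^{4k}$ for $k\le M$. As $M\le1/\dt$ and $\nm\zeta\ge c$ for small $h$, we get $\nm{B^M\zeta}\le\dt^{-CM}\nm\zeta$. This is the second condition, because $\dt/(h+\dt)^2\ge1/(4\dt)$. \qed

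\subsection{Proof of Theorem \ref{thm:frozen}: frozen diffusion controls}

We hide random signs in the moduli $|\dW^n|$, which a frozen control cannot compensate. Write $l=\log(1/h)$.

\smallskip
\textit{Step 1. The potential.} Let $a^0=0$. For $n\ge1$, the law of $|\dW^n|$ has no atoms. So we can choose $a^n$ as a function of $|\dW^n|$ whose nodal values are independent uniform signs.

Let $\cG_n=\sigma(|\dW^1|,\dots,|\dW^n|)$, $\bar y^n=\E[y^n|\cG_M]$ and $\bar u^n=\E[u^n|\cG_M]=\E[u^n|\cG_n]$. The sign of $\dW^{n+1}$ is independent of $\F_n\vee\cG_M$. Hence the term $v^n\dW^{n+1}$ disappears under conditioning, and
\begin{equation}\label{ybar}
B\bar y^{n+1}=\bar y^n+\dt\,a^n\bar y^n+\dt\,\io\bar u^n .
\end{equation}
By induction, $\bar y^n$ is $\cG_{n-1}$-measurable for $n\ge1$, whereas $a^n$ is independent of $\cG_{n-1}$. Put $Y(n,x)=(\E|\bar y^n(x)|^2)^{1/2}$. By \eqref{ybar} and the bound on $u$, we have $Y\le C/h$.

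\smallskip
\textit{Step 2. A weighted maximum.} Choose $b_1<b_2$ with $[b_1,b_2]\subset(0,1)\setminus\overline\omega$. For a large constant $\kappa$, let
\[
\varrho(x)=(x-b_1)(b_2-x),\qquad \Psi=\frac{\kappa l}\varrho,\qquad
\mathfrak m=\max_{0\le n\le M,\ b_1<x<b_2}Y(n,x)\,e^{-\Psi(x)+\kappa^2l^2t_n},
\]
where $x$ runs over the nodes. The initial datum gives $\mathfrak m\ge e^{-C\kappa l}$.

Let $(n,x_0)$ be a maximum point and put $\varrho_0=\varrho(x_0)$. For small $h$ we have $\varrho_0\ge l^{-2}$, since otherwise $\mathfrak m\le Ch^{-1}e^{-\kappa l^3+\kappa^2l^2}$. We claim that
\begin{equation}\label{claim}
\mathfrak m\le h^{-C}e^{\kappa^2l^2T}\max_xY(M,x).
\end{equation}
This proves the theorem, because $\E\nm{y^M}^2\ge h\max_xY(M,x)^2$. The claim is clear if $n=M$, so we assume $n<M$.

\smallskip
\textit{Step 3. A test function.} Put $r=\varrho_0/4$ and $p=\Psi'(x_0)$. Choose $\theta=k\dt$, with $k\in\mathbb N$, such that
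\[
\frac{\varrho_0^3}{512\kappa l}\le\theta\le\frac{\varrho_0^3}{256\kappa l}.
\]
For small $h$ this is possible, and $l^{-8}\le\theta\le1$. Let $|\xi|\le2r$. Then $|\xi+4p\theta|\le1$ and $\varrho(x_0+\xi)\ge\varrho_0/2$, so that $\Psi''(x_0+\xi)\le32\kappa l/\varrho_0^3$. Consequently
\[
\Psi(x_0+\xi)-\Psi(x_0)\le p\xi+\frac{\xi^2}{16\theta}.
\]

Let $\Gamma^0,\dots,\Gamma^k$ be the discrete Gaussians of Lemma \ref{lem:gauss}, and let $\sigma_j=2\theta-j\dt$. By that lemma, for $|\xi|\le2r$,
\begin{equation}\label{gb}
0<\frac{\Gamma^j(\xi+4p\theta)}{\Gamma^0(4p\theta)}\,e^{\Psi(x_0+\xi)-\Psi(x_0)}\le2e^{E_j(\xi)},\qquad
E_j(\xi)=-\frac{(\xi+4p\theta)^2}{4\sigma_j}+2p^2\theta+p\xi+\frac{\xi^2}{16\theta}.
\end{equation}
Expanding the square, we get
\begin{equation}\label{Ej}
E_j(\xi)\le E_0(\xi)=-\frac{\xi^2}{16\theta},\qquad E_k(\xi)=-\frac{3\xi^2}{16\theta}-p\xi-2p^2\theta\le-\frac23p^2\theta .
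\end{equation}

Define $z^j(x)=\Gamma^j(x-x_0+4p\theta)$ at the nodes with $|x-x_0|\le r$, and $z^j(x)=0$ at the other nodes. The defect $\varepsilon^{j+1}=Bz^j-z^{j+1}$ is supported on four nodes, all within distance $h$ of $x_0\pm r$. There it is bounded by $Ch^{-2}\Gamma^j(x-x_0+4p\theta)$, and \eqref{Ej} gives $E_j(x-x_0)\le-\kappa l/4$.

\smallskip
\textit{Step 4. A variance inequality.} Let $k'=\min\{k,M-n\}$. We test \eqref{ybar} at time $n+j$ with $z^j$, which vanishes on $\omega$, and we sum over $j<k'$:
\[
(\bar y^{n+k'},z^{k'})+\sum_{j=1}^{k'}(\bar y^{n+j},\varepsilon^j)=(\bar y^n,z^0)+\dt\sum_{j=0}^{k'-1}(a^{n+j}\bar y^{n+j},z^j).
\]
By Step 1, the terms on the right are orthogonal random variables. The root mean square of the right-hand side is therefore at least $\dt\,h\,Y(n,x_0)z^0(x_0)$. If $n\ge1$, this comes from the term $j=0$. If $n=0$, it comes from the term $(y_0,z^0)$, since $y_0$ and $z^0$ are nonnegative.

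We bound the left-hand side by the triangle inequality, \eqref{gb} and the definition of $\mathfrak m$. This gives
\[
\mathfrak m\le h^{-C_3}\Big(\mathfrak m\,e^{-\kappa l/4}+e^{\kappa^2l^2t_n}\max_{|x-x_0|\le r}Y(n+k',x)\,e^{-\Psi(x)+E_{k'}(x-x_0)}\Big),
\]
where $C_3$ depends only on $\alpha$.

Suppose that $k'=k$. By \eqref{Ej}, the second term in the parentheses is at most $\mathfrak m\exp(-(\frac23p^2+\kappa^2l^2)\theta)$. Moreover,
\[
\Big(\frac23p^2+\kappa^2l^2\Big)\theta\ge\frac{\kappa l}{512}\Big(\frac{2\varrho'(x_0)^2}{3\varrho_0}+\varrho_0^3\Big)\ge c\kappa l,
\]
with $c>0$ depending only on $b_2-b_1$. If $\kappa$ is fixed large enough, we obtain $\mathfrak m\le\mathfrak m/2$, which is impossible.

Hence $n+k'=M$. We absorb the first term and use $E_{k'}\le0$ and $\Psi\ge0$. This proves \eqref{claim}. \qed

\section{Concluding remarks}\label{sec:conc}

The norm $\nm{y_0}_B$ is needed only because the nonlinearities are evaluated at $\nabla_hy_0$ in the first step. If they do not depend on the gradient, the same proof gives Theorem \ref{thm:main} with $\nm{y_0}$ on the right-hand sides.

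The potential in Theorem \ref{thm:frozen} depends on the mesh. The theorem thus excludes exponentially small targets for frozen controls when the constants depend on the coefficients only through their bounds, as they do in Theorem \ref{thm:main}. It does not exclude slower rates, nor better results for special coefficients. For instance, if $F^n$ and $y_0$ are deterministic, one can take $v^n=-G^n(Jy^n)$ and apply case (c).

We have not determined the best constant in front of $T\Lambda$. Our spatial estimate, Lemma \ref{lem:comm}, is proved for uniform Cartesian grids and for diagonal, time-independent diffusion. Other meshes would require a substitute for it.

\appendix

\section{The stationary commutator estimate}\label{app:comm}

We prove Lemma \ref{lem:comm}, using the exponential weight of Fursikov and Imanuvilov \cite{FI}. Related discrete computations can be found in \cite{BLR}.

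\subsection{The conjugated operator}

Choose a smooth function $\psi\ge0$ on $\mathbb T$ whose critical points all lie in $\omega$. As in \cite{FI}, it is obtained by moving the critical points of a Morse function into $\omega$ by a diffeomorphism. For a large $\lambda$, set
\[
\varphi=e^{\lambda\psi},\qquad \sigma=s\lambda e^{\lambda\psi},\qquad m=\sum_i\gamma_i(\partial_i\psi)^2 .
\]
Then $m\ge c>0$ outside $\omega$. We assume that
\begin{equation}\label{range}
s\ge\lambda^2,\qquad h\max\sigma\le1/\lambda .
\end{equation}
Hence $\sigma\ge\lambda^3$ and $h\le\lambda^{-4}$, and the values of $\sigma$ at neighbouring nodes are comparable. Until $\lambda$ is fixed, all constants are independent of $\lambda$, $s$ and $h$. We write $\int$ for $h^d\sum_{\mathbb T_h}$, and
\[
I(q)=\int\sigma|\nabla_hq|^2+\sigma^3q^2 .
\]

Let $D_iq=(q(\cdot+he_i)-q)/h$ and $\mathsf M_iq=(q(\cdot+he_i)+q)/2$. Then $D_i(fq)=\mathsf M_if\,D_iq+D_if\,\mathsf M_iq$, and $D_i^c=\mathsf M_i^*D_i$ is the centred difference. For a family $k=(k_i)$ of functions, define
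\[
A_k=\sum_iD_i^*k_iD_i,\qquad Q_kq(x)=\frac1h\sum_i\big(k_i(x)q(x+he_i)-k_i(x-he_i)q(x-he_i)\big).
\]
The operator $A_k$ is symmetric and $Q_k$ is antisymmetric. With $\operatorname{div}k=\sum_i(D_ik_i)(\cdot-he_i)$, we have
\begin{align}
Q_kq&=\sum_i\big(k_iD_iq+(k_iD_iq)(\cdot-he_i)\big)+(\operatorname{div}k)\,q,\label{Q1}\\
(fq,Q_kq)&=-\sum_i\int k_i\,(D_if)\,q\,q(\cdot+he_i).\label{Q2}
\end{align}

Put $c_i=\gamma_i(\cdot+\frac h2e_i)$ and $\delta_i=shD_i\varphi$. Define
\[
\hat c_i=c_i\cosh\delta_i,\qquad k_i=\frac{c_i\sinh\delta_i}h,\qquad u_i=\frac{c_i(\cosh\delta_i-1)}{h^2},\qquad U=\sum_i\big(u_i+u_i(\cdot-he_i)\big).
\]
Comparing matrix entries, we find
\[
P=\hat A-U+Q_k,\qquad\text{where } \hat A=A_{\hat c}.
\]

All these coefficients are Lipschitz functions on $\mathbb T$. Taylor's formula and \eqref{range} give
\[
|\delta_i|\le C/\lambda,\qquad \delta_i/h=\sigma\partial_i\psi+O(\sigma/\lambda),\qquad \partial_j\delta_i/h=\lambda\sigma\,\partial_i\psi\,\partial_j\psi+O(\sigma).
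\]
Consequently,
\begin{equation}\label{symb}
\begin{aligned}
\hat c_i&=\gamma_i+O(\lambda^{-2}),& \partial_j\hat c_i&=O(1),\\
k_i&=\sigma\gamma_i\partial_i\psi+O(\sigma/\lambda),\qquad& \partial_jk_i&=\lambda\sigma\gamma_i\,\partial_i\psi\,\partial_j\psi+O(\sigma),\\
U&=O(\sigma^2),& \partial_jU&=2\lambda\sigma^2m\,\partial_j\psi+O(\sigma^2).
\end{aligned}
\end{equation}
Since $\lambda^2h\le1$, these relations remain true if $\partial_j$ is replaced by $D_j$ on the left, or if the left-hand sides are shifted by $O(h)$. In particular, \eqref{Q1} gives
\begin{equation}\label{Pq}
Pq=\hat Aq+O\big(\sigma|\nabla_hq|+\sigma^2|q|\big).
\end{equation}

\subsection{Estimate of the cross product}

We have $\nm{Pq}^2-\nm{P^*q}^2=4(\hat Aq,Q_kq)-4(Uq,Q_kq)$. By \eqref{Q2} and \eqref{symb},
\[
-(Uq,Q_kq)=2\lambda\int\sigma^3m^2q^2+O(I(q)).
\]
Here we replaced $q(\cdot+he_i)$ by $q$, at the cost of $C\lambda h\sigma^3|q||\nabla_hq|\le C\sigma^2|q||\nabla_hq|$.

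By the product rule,
\[
(\hat Aq,Q_kq)=\sum_j\big(\hat c_jD_jq,\,Q_{\mathsf M_jk}D_jq\big)+\sum_j\big(\hat c_jD_jq,\,Q_{D_jk}\mathsf M_jq\big).
\]
The first sum is $O(I(q))$ by \eqref{Q2}. We expand the second with \eqref{Q1}, and treat its two parts separately.

\smallskip
\textit{The first-order part.} By \eqref{symb}, it equals
\[
2\lambda\sum_{i,j}\int\sigma\,\gamma_i\partial_i\psi\,\gamma_j\partial_j\psi\;D_jq\;\mathsf M_jD_i^cq+O(I(q))
=2\lambda\int\sigma\Big(\sum_i\gamma_i\partial_i\psi\,D_i^cq\Big)^2+O(I(q)).
\]
Indeed, the coefficient varies by $O(\lambda^2\sigma h)=O(\sigma)$ between neighbours, so $\mathsf M_j$ can be transferred to $D_jq$. The main term is nonnegative.

\smallskip
\textit{The zero-order part.} It equals $\sum_j\int\hat c_j\,D_jq\,(D_j\operatorname{div}k)\,\mathsf M_jq$. By \eqref{symb}, $\operatorname{div}k=\lambda\sigma m+b$ with $b=O(\sigma)$. Since $D_j(\lambda\sigma m)=O(\lambda^2\sigma)=O(\sigma^2)$, the term $\lambda\sigma m$ contributes $O(I(q))$. By the product rule, $b$ contributes
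\[
(\hat Aq,bq)-\sum_j\int\hat c_j\,\mathsf M_jb\,(D_jq)^2\ge-\frac14\int\sigma^{-1}|\hat Aq|^2-CI(q).
\]

Collecting these estimates, we obtain
\begin{equation}\label{cross}
\nm{Pq}^2-\nm{P^*q}^2\ge8\lambda\int\sigma^3m^2q^2-\int\sigma^{-1}|\hat Aq|^2-CI(q).
\end{equation}

\subsection{The multiplier and conclusion}

We have $A_{\hat c/\sigma}q=\sigma^{-1}\hat Aq+O(\lambda\sigma^{-1}|\nabla_hq|)$. Using \eqref{Pq}, summation by parts and Young's inequality, we get
\[
(Pq,A_{\hat c/\sigma}q)\ge\frac12\int\sigma^{-1}|\hat Aq|^2-CI(q),\qquad
(Pq,\sigma q)\ge c\int\sigma|\nabla_hq|^2-C\int\sigma^3q^2 .
\]
Let $\cM=\mu\sigma+4A_{\hat c/\sigma}$, which is symmetric and nonnegative for $\mu>0$. For a large $\mu$ independent of $\lambda$, \eqref{cross} gives
\[
\nm{Pq}^2-\nm{P^*q}^2+(Pq,\cM q)\ge\int\sigma^{-1}|\hat Aq|^2+I(q)+\int(8\lambda m^2-C)\sigma^3q^2 .
\]

Now fix $\lambda$ so that $8\lambda m^2\ge C$ outside $\omega$. Then $\sigma$ is comparable to $s$, and \eqref{range} takes the form $s_0\le s\le\epsilon_0/h$. Finally,
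\[
s^3\nm q^2+s\nm{\cM q}^2\le C\Big(\int\sigma^{-1}|\hat Aq|^2+I(q)\Big),
\]
and the lemma follows. \qed

\section{An auxiliary lemma}

Here $d=1$, $\gamma_1=1$ and $l=\log(1/h)$. The operator $B$ acts on functions on $\R$ by the same three-point formula as on the grid.

\begin{lem}\label{lem:gauss}
Let $\dt\le h^{1/\alpha}$, $\theta=k\dt\in[l^{-8},1]$ and $\sigma_j=2\theta-j\dt$. There are real functions $\Gamma^0,\dots,\Gamma^k$ on $\R$ such that $B\Gamma^j=\Gamma^{j+1}$ for $j<k$, and
\[
\Gamma^j(x)=(1+o(1))\,(4\pi\sigma_j)^{-1/2}e^{-x^2/(4\sigma_j)}\qquad\text{as }h\to0,
\]
uniformly in $|x|\le1$, $j$, $\theta$ and $\dt$.
\end{lem}

\begin{proof}
Let $\lambda_h(\zeta)=2h^{-2}(1-\cos h\zeta)$ and
\[
\Gamma^j(x)=\frac1{2\pi}\int_\R e^{ix\zeta-\theta\zeta^2}\big(1+\dt\,\lambda_h(\zeta)\big)^{j-k}d\zeta .
\]
These functions are real and satisfy the recursion.

Put $\eta=x/(2\sigma_j)$, so that $|\eta|\le l^8$ and $4\theta\eta^2\le l^8$. In the strip $|\operatorname{Im}\zeta|\le|\eta|$ we have $\operatorname{Re}\lambda_h(\zeta)\ge-2\eta^2$ for small $h$. So the last factor of the integrand is holomorphic there and bounded by $e^{4\theta\eta^2}$. Moving the contour to $\zeta=\xi+i\eta$, we get
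\[
\Gamma^j(x)=\frac{e^{-x^2/(4\sigma_j)}}{2\pi}\int_\R e^{-\sigma_j\xi^2}\Big[e^{(\sigma_j-\theta)\zeta^2}\big(1+\dt\,\lambda_h(\zeta)\big)^{j-k}\Big]d\xi .
\]
Note that $\sigma_j-\theta=(k-j)\dt$. For $|\xi|\le l^{10}$, the bracket is therefore $1+O((\dt+h^2)l^{40})=1+o(1)$. For $|\xi|>l^{10}$, the integrand is at most $e^{l^8-\theta\xi^2}$ in modulus, and its integral is $o(1)$. Since $\int_\R e^{-\sigma_j\xi^2}d\xi=(\pi/\sigma_j)^{1/2}\ge1$, the result follows.
\end{proof}

\end{document}
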